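\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Integer roots of refined enumerations of AS-trapezoids]{Integer roots of refined enumerations of alternating sign trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner proved that the number of alternating sign trapezoids with a given centred Catalan set is a polynomial in the length of the shorter base, and determined its degree and leading coefficient. We attach an explicit product of linear factors of this polynomial to any two opposite runs of consecutive elements of the set. The runs may have different lengths and may start at any position and any height of the associated Motzkin path. For central runs, one of which is sufficiently long, the product is exactly the greatest common divisor of the polynomials concerned. We also settle Aigner's conjecture on the endings of Motzkin paths: eleven of its twelve assertions hold, and the remaining one holds after one factor is corrected.
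\end{abstract}

\maketitle

\section{Introduction}

Alternating sign triangles were defined by Ayyer, Behrend and Fischer \cite{ABF}, who showed that there are as many of them as there are alternating sign matrices. Their trapezoidal versions, the \emph{$(n,l)$-AS-trapezoids}, have $n$ rows, the shortest of length $l+1$. They were counted by Fischer \cite{F19a} and, with further statistics, by H\"ongesberg \cite{Hoe}. Aigner \cite{Aig} recorded the columns with sum $1$ in a \emph{centred Catalan set} $S$, or more coarsely in a Motzkin path $M=\M(S)$, and studied the numbers $w_l(S)$ and $w_l(M)$ of AS-trapezoids with given $S$ or $M$. By \cite[Theorem 1.2]{Aig}, $w_l(S)$ is a polynomial in $l$. Its degree is the area below $\M(S)$, and its leading coefficient is expressed by skew standard Young tableaux.

The purpose of this paper is to refine this description by splitting off linear factors. In analogy with the conjectures of Fonseca and Nadeau \cite{FN} for fully packed loops, Aigner made three conjectures on the roots. One of them \cite[Conjecture 6.2]{Aig} asserts that
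\begin{equation}\label{eq:aigner}
\prod_{i=0}^{\lfloor (k-1)/2\rfloor}(l+1+3i)_{k-2i},\qquad (x)_m=x(x+1)\cdots(x+m-1),
\end{equation}
divides $w_l(S)$ if and only if $\{-k,\ldots,k\}\subseteq S$. He proved this for $k\le 2$, and we know of no further cases in the literature. It turns out that neither the central position nor the symmetry of $\{-k,\ldots,k\}$ is needed to produce roots. For $h\ge0$ and $p,q\ge1$ put
\[
D^h_{p,q}(l)=\prod_{\substack{i\ge 0,\ i+h\le j<\min(p,q)\\ 2(i+j+1)\le p+q}}(l+2i+j+1).
\]

\begin{thm}\label{thm:runs}
Let $S$ be a centred Catalan set, let $t\ge0$, and let $h$ be the height of $\M(S)$ after $t$ steps. If $S$ contains $-t-p,\ldots,-t-1$ and $t+1,\ldots,t+q$, then $D^h_{p,q}(l+2t)$ divides $w_l(S)$.
\end{thm}

The case $t=0$, $p=q=k$ gives the divisibility by \eqref{eq:aigner}. Lengthening just one of the two runs raises the degree of the factor from about $k^2/4$ to $k(k+1)/2$. Moreover, every sequence of more than $h$ consecutive north-east steps starting at height $h$ produces roots, wherever it occurs in the path. Our second result shows that the factor of degree $k(k+1)/2$ is the exact answer.

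\begin{thm}\label{thm:gcd}
Let $q\ge1$ and $p\ge 3q-2$. The greatest common divisor of the polynomials $w_l(S)$, taken over all centred Catalan sets $S\supseteq\{-p,\ldots,q\}$, is
\[
D^0_{p,q}(l)=\prod_{i=0}^{q-1}(l+1+3i)_{q-i}.
\]
The same holds if we only take the irreducible such sets with largest element $q$.
\end{thm}

Another conjecture \cite[Conjecture 6.5]{Aig} lists twelve endings of Motzkin paths, each with a factor of $w_l(M)$ that it should force. We decide all twelve cases.

\begin{thm}\label{thm:endings}
Let $M$ be a Motzkin path which has height $1$ after $t$ steps, and put $m=l+2t$. If the remaining steps of $M$ are as in the left column, then $w_l(M)$ is divisible by the polynomial in the right column.
\[
\begin{array}{l|l}
(1,1,\text{any further steps}) & m+2\\
(1,0,-1,-1) & m+5\\
(1,0,0,-1,-1) & m+7\\
(1,1,-1,-1,-1) & (m+2)(m+7)(m+8)\\
(1,1,-1,0,-1,-1) & (m+2)(m+8)\\
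(1,0,1,-1,-1,-1) & m+8\\
(1,1,0,-1,-1,-1) & (m+2)(m+8)^2\\
(1,1,0,0,-1,-1,-1) & (m+2)(m+10)
\end{array}
\]
\end{thm}

The first line covers five of the twelve cases. For $(1,1,-1,0,-1,-1)$ the conjecture has $m+7$ in place of $m+8$. This may be a misprint; as stated it is false, see Remark \ref{rem:counter}. We also obtain the existence of all the integer roots predicted by \cite[Conjecture 6.1]{Aig}.

\begin{cor}\label{cor:exist}
For $n\ge8$, each of $-1,\ldots,-2n+2$ is a root of $w_l(M)$ for some irreducible Motzkin path $M$ of length $n$. For $n\ge10$, each of them is a root of $w_l(S)$ for some irreducible centred Catalan set $S$ of size $n+1$.
\end{cor}

We do not obtain a description of all rational roots. In particular, we prove neither the ``only if'' part of \cite[Conjecture 6.2]{Aig} for each individual $S$, nor the assertion of \cite[Conjecture 6.1]{Aig} that there are no other rational roots than those listed there. Remark \ref{rem:sharp} states what Theorem \ref{thm:gcd} gives towards the former.

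Our proofs start from Fischer's operator formula, which we write in a shuffle algebra of the type introduced by Feigin and Odesskii \cite{FO}. The main external input is Fischer's Littlewood-type identity \cite{F19b} and its bounded version \cite{F24}. Summing over all sets with this identity in order to reach a determinant is the approach of \cite{F19a}, and detecting factors of a determinant by kernel vectors is a standard method \cite{Kra}. This treats long runs. We then shorten the runs by separating the powers of the logarithms in the expansion at a negative integer $l$.

Section \ref{sec:prelim} recalls the definitions and sets up the shuffle product. Section \ref{sec:runs} contains three lemmas on runs. Theorems \ref{thm:runs} and \ref{thm:gcd} are proved in Section \ref{sec:S}, and Theorem \ref{thm:endings} and Corollary \ref{cor:exist} in Section \ref{sec:M}. Some finite calculations are collected in Appendix \ref{app}.

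\section{Preliminaries}\label{sec:prelim}

\subsection{Alternating sign trapezoids, centred Catalan sets and Motzkin paths}
We follow \cite{Aig}. An $(n,l)$-AS-trapezoid has $n$ centred rows of lengths $l+1,l+3,\ldots,l+2n-1$, from bottom to top, with entries in $\{-1,0,1\}$. The non-zero entries alternate along rows and columns, and the topmost non-zero entry of a column is $1$. Each row has sum $1$, and each of the $l-1$ central columns has sum $0$. Label the other columns from left to right by $-n,\ldots,-1,1,\ldots,n$. The labels of the columns with sum $1$, together with $0$, form a \emph{centred Catalan set} of size $n+1$. This means an $(n+1)$-subset $S$ of $[-n,n]$ with $|S\cap[-i,i]|\ge i+1$ for $0\le i\le n$.

The Motzkin path $\M(S)$ has length $n$, and its $i$-th step is $|S\cap\{-i,i\}|-1\in\{1,0,-1\}$. We call $S$ and $\M(S)$ \emph{irreducible} if the path has height $0$ only at its two ends. The number of trapezoids with set $S$ is $w_l(S)$, and $w_l(M)=\sum_{\M(S)=M}w_l(S)$.

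Let $E_i$ be the shift $x_i\mapsto x_i+1$ and
\[
M_n(x_1,\ldots,x_n)=\prod_{i<j}(1-E_i+E_iE_j)\,\det_{1\le i,j\le n}\binom{x_i}{j-1}.
\]
If $s_1<\cdots<s_n$ are the non-zero elements of $S$, then by \cite[Section 5]{Aig}, which rests on \cite{F11},
\begin{equation}\label{eq:operator}
w_l(S)=\prod_{s_i<0}(E_i^{-1}-1)^{-s_i-1}\prod_{s_i>0}(E_i-1)^{s_i-1}E_i^l\;M_n(x_1,\ldots,x_n)\Big|_{\mathbf x=\mathbf 0}.
\end{equation}
By \cite[Lemma 5]{F07},
\begin{equation}\label{eq:Mrot}
M_n(x_1,\ldots,x_n)=(-1)^{n-1}M_n(x_2,\ldots,x_n,x_1-n).
\end{equation}

\subsection{The shuffle product}
Throughout we write
\[
y=X-1,\qquad \xi=X^{-1}-1,\qquad \zeta=y/X^2,\qquad K(X,Y)=1-X+XY,
\]
and $y_i=X_i-1$. Let $\A_n$ be the ring of symmetric power series in $y_1,\ldots,y_n$ over $\CC[l]$. Its elements are written as functions of the $X_i$; for instance $X^l\in\A_1$. Divisibility by a polynomial in $l$ is understood coefficientwise, and $\langle F\rangle=F(1,\ldots,1)$. For $F\in\A_u$ and $G\in\A_v$ define $F*G\in\A_{u+v}$ by
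\[
F*G=\sum_{\substack{I\sqcup J=\{1,\ldots,u+v\}\\|I|=u}}F(X_I)G(X_J)\prod_{i\in I,\,j\in J}\frac{K(X_i,X_j)}{X_j-X_i}.
\]
This product is associative. Inside such a product, $1$ denotes the constant function in $\A_1$. For $f_i\in\A_1$, the series $f_1*\cdots*f_n$ is the antisymmetrisation of $\prod_if_i(X_i)\prod_{i<j}K(X_i,X_j)$ divided by $\prod_{i<j}(X_j-X_i)$. Hence $\langle f_1*\cdots*f_n\rangle$ is the coefficient of $y_1^0y_2^1\cdots y_n^{n-1}$ in this antisymmetrisation, which equals $\prod_if_i(E_i)M_n|_{\mathbf x=\mathbf 0}$. In particular \eqref{eq:Mrot} becomes
\begin{equation}\label{eq:rot}
\langle f_1*\cdots*f_n\rangle=(-1)^{n-1}\langle f_2*\cdots*f_n*X^{-n}f_1\rangle .
\end{equation}

For a function $g$ of one variable put $g\odot F=\prod_ig(X_i)\,F$, so that $g\odot(F*G)=(g\odot F)*(g\odot G)$. Singling out one variable $Z$ gives
\begin{equation}\label{eq:single}
(F*G)(Z,\cdot)=F(Z,\cdot)*(\beta_Z\odot G)+(\alpha_Z\odot F)*G(Z,\cdot),
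\end{equation}
where $F(Z,\cdot)=0$ for $F\in\A_0$ and
\[
\alpha_Z(X)=\frac{K(X,Z)}{Z-X},\qquad \beta_Z(X)=\frac{K(Z,X)}{X-Z}.
\]
Note that $\alpha_0=-\xi$, $\beta_0=1/X$, $\alpha_1=-1/y$ and $\beta_1=X/y$. Let $\cC F=F(1,\cdot)$. For $Z=1$, equation \eqref{eq:single} holds in Laurent series and yields
\begin{equation}\label{eq:pass}
\cC\big((\xi\odot U)*F*(y\odot V)\big)=(X^{-1}\odot U)*\cC F*(X\odot V).
\end{equation}
The substitution $\iota$ of $1/X_i$ for every $X_i$ exchanges $y$ and $\xi$, commutes with $\cC$, and satisfies $\iota(F*G)=\iota G*\iota F$.

\begin{lem}\label{lem:rows}
Let $h$ be the height of $\M(S)$ after $t$ steps. Let $U=\xi^{a_1}*\xi^{a_2}*\cdots$ and $V=y^{b_1}*y^{b_2}*\cdots$, where $a_1>a_2>\cdots$ are the integers $a\ge0$ with $-t-1-a\in S$, and $b_1<b_2<\cdots$ are the integers $b\ge0$ with $t+1+b\in S$. Then
\[
w_l(S)=\langle U*\psi*(X^{l+2t}\odot V)\rangle
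\]
for some $\psi\in\A_h$ that depends only on $t$ and $S\cap[-t,t]$.
\end{lem}

\begin{proof}
By \eqref{eq:operator} we have $w_l(S)=\langle(\xi^t\odot U)*F*(y^tX^l\odot V)\rangle$, where $F\in\A_{t+h}$ is the product of the factors belonging to the non-zero elements of $S\cap[-t,t]$. Apply \eqref{eq:pass} $t$ times and then $X^t\odot$. Neither operation changes the value at $(1,\ldots,1)$, so $\psi=X^t\odot\cC^tF$ has the required property.
\end{proof}

\begin{lem}\label{lem:rel}
\begin{enumerate}
\item If $f_1,\ldots,f_n$ are polynomials of degree at most $d$, then $f_1*\cdots*f_n$ is a polynomial of degree at most $d$ in each variable. It vanishes if three of the variables are $Z$, $1-1/Z$ and $1/(1-Z)$.
\item We have $1*y=X*X=X_1X_2$ and $\xi*1=X^{-1}*X^{-1}$.
\item For $e,f\in\A_1$ we have
\[
e*e*e=0,\qquad e*e*f+e*f*e+f*e*e=0,\qquad e*e*f*e*e=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
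The degree bound is clear. The map $Z\mapsto1-1/Z$ permutes the three given values cyclically, and $K(Z,1-1/Z)=0$. So every term of the antisymmetrisation vanishes, which proves (1). Part (2) is a direct calculation. By (1), $1*1*1$ is constant and equal to $0$, whence $e*e*e=e\odot(1*1*1)=0$. The second identity in (3) follows by polarisation, and the third by multiplying the second with $e*e$ from the left.
\end{proof}

\section{The structure of runs}\label{sec:runs}

Runs of consecutive elements of $S$ correspond to the products
\[
R_q=1*y*\cdots*y^{q-1},\qquad L_p=\iota R_p=\xi^{p-1}*\cdots*\xi*1 .
\]
By \eqref{eq:pass} and \eqref{eq:single},
\begin{equation}\label{eq:CR}
\cC R_{q+1}=X\odot R_q=[Z^q]\,R_{q+1}(Z,\cdot).
\end{equation}
Polynomials like the $\chi_q$ below, with a specialisation of the same type as in part (2), also occur in the recent work of Gangl \cite[Lemma 4.2]{Gan}.

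\begin{lem}\label{lem:chi}
\begin{enumerate}
\item We have $R_q=X^{q-1}\odot\chi_q$, where $\chi_q$ is a non-zero polynomial in $\zeta(X_1),\ldots,\zeta(X_q)$ of degree at most $(q-1)/2$ in each of them.
\item We have
\[
R_{q+2}(Z,1-1/Z,\cdot)=(Z-1)Z^{-q}\,\Big(\big(K(X,Z)(XZ-1)\big)\odot R_q\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bounded Littlewood identity \cite[Corollary 1.2]{F24}, with $w=0$, $n=q$ and $m=q-1$ in the notation used there, states that
\[
R_q=\frac{\det_{1\le i\le q,\,0\le k<q}\big(y_i^k(1+y_i)^k-y_i^{3q-2-k}(1+y_i^{-1})^k\big)}{\prod_i(1-y_i)\prod_{i<j}(y_j-y_i)(1-y_iy_j)}.
\]
Replacing $y_1$ by $1/y_1$ multiplies the numerator by $-y_1^{2-3q}$ and the denominator by $-y_1^{1-2q}$. Thus $R_q$ is multiplied by $y_1^{1-q}$. As a polynomial in $y_1$ it is therefore a linear combination of the $y_1^j(1+y_1)^{q-1-2j}$ with $0\le j\le(q-1)/2$. Finally $\langle R_q\rangle=1$ by \eqref{eq:CR}.

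(2) Let $q$ be even. Then $R_{q+2}=X*X*Xy^2*Xy^2*\cdots*Xy^q*Xy^q$ is divisible by each of its variables. Hence the left-hand side is $Z-1$ times a Laurent polynomial in $Z$ with exponents in $[-q,q]$. By Lemma \ref{lem:rel}(1) it vanishes for $X_i=1/(1-Z)$. By (1) it also vanishes for $X_i=1/Z$, because $\zeta(1/Z)=\zeta(1/(1-Z))$. These are the $2q$ zeros of $\prod_iK(X_i,Z)(X_iZ-1)$. By \eqref{eq:CR}, the coefficient of $Z^{q+1}$ is $X^2\odot R_q$ on both sides, so they agree. The identity for odd $q$ follows by applying $\cC$ to the identity for $q+1$.
\end{proof}

\begin{lem}\label{lem:kill}
If $j\ge0$ and $p\ge 2j+2$, then $L_p*X^{-1}\zeta^j=0$.
\end{lem}

\begin{proof}
Put $A=Xy$ and $A_i=A(X_i)$. Since $\iota A=-\zeta$, it suffices to show that $XA^j*R_p=0$. By Lemma \ref{lem:chi}(1) we can write
\[
R_{p+2}(Z,X_1,\ldots,X_{p+1})=Z^{p+1}\,\Pi(-\zeta(Z)),
\]
where $\Pi$ is a polynomial of degree at most $(p+1)/2$ whose coefficients depend on the $X_i$. For $Z=-1/y_i$ we have $1-1/Z=X_i$ and $-\zeta(Z)=A_i$, so Lemma \ref{lem:chi}(2) gives
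\[
\Pi(A_i)=X_i\,R_p(X_1,\ldots,\widehat{X_i},\ldots,X_{p+1})\prod_{k\ne i}K(X_i,X_k)(X_i+X_k-1).
\]
As $A_k-A_i=(X_k-X_i)(X_i+X_k-1)$, we obtain
\[
XA^j*R_p=\sum_{i=1}^{p+1}\frac{A_i^j\,\Pi(A_i)}{\prod_{k\ne i}(A_k-A_i)}.
\]
Up to sign this is a divided difference of order $p$ of a polynomial of degree less than $p$, so it is zero.
\end{proof}

Define an operator on $\A_n$ by $\cU\varphi=X\odot\cC(1*\varphi)$.

\begin{lem}\label{lem:U}
For $\varphi\in\A_n$ and $p\ge0$ we have $\cC^p(L_p*\varphi)=X^{-p}\odot\cU^p\varphi$ and
\begin{equation}\label{eq:expand}
\varphi=\zeta^p\odot\cU^p\varphi+\sum_{j=0}^{p-1}X^{-1}\zeta^j*\big(X\zeta^{j+1}\odot\cC\,\cU^j\varphi\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:pass}, $\cC(L_p*\varphi)=X^{-1}\odot(L_{p-1}*\cU\varphi)$, and the first claim follows by induction. By \eqref{eq:single},
\[
\cC(1*\varphi)=(X/y)\odot\varphi-y^{-1}*\cC\varphi .
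\]
Applying $(y/X)\odot$ gives \eqref{eq:expand} for $p=1$, and iterating gives the general case.
\end{proof}

\section{Roots of $w_l(S)$}\label{sec:S}

Fix integers $h\ge0$ and $r\ge1$, and put $\eps=l+r$ and $s=\lceil(r-h)/3\rceil$. For $\psi\in\A_h$ let
\[
T_{p,q}(\psi)=L_p*\psi*(X^l\odot R_q).
\]
For $0\le k\le\min(p,q)$, let $\nu_k(p,q)$ be the largest $\mu\le\infty$ such that $\eps^\mu$ divides $\cC^kT_{p,q}(\psi)$ for all $\psi\in\A_h$. We have $\iota T_{p,q}(\psi)=X^{-l}\odot T_{q,p}(X^l\odot\iota\psi)$, so $\nu_k(p,q)=\nu_k(q,p)$. The number $\nu_k(p,q)$ is weakly increasing in $k$, and by \eqref{eq:pass} also in $p$ and $q$.

\subsection{Long runs}

\begin{lem}\label{lem:long}
We have $\nu_0(2r,r)\ge s$.
\end{lem}

\begin{proof}
We may assume $r>h$. Take further variables $Z_1,\ldots,Z_h$, allow the coefficients to be power series in the $Z_k-1$, and put
\[
P(X)=\prod_kK(Z_k,X),\qquad Q(X)=\prod_kK(X,Z_k),\qquad g=X^lP/Q .
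\]
The main step is to prove
\begin{equation}\label{eq:step}
\cC^r\big(L_r*(g\odot R_r)\big)\equiv0\pmod{\eps^s}.
\end{equation}

On the space of complex polynomials of degree less than $r-h$, consider the map
\[
\pi\longmapsto\pi^\dagger(X)=(1-X)^{r-h-1}\pi\big(1/(1-X)\big).
\]
Its third power is $(-1)^{r-h-1}$ times the identity. It is therefore diagonalisable with at most three eigenvalues, none of them zero. Thus there are $x\in\CC\setminus\{0\}$ and linearly independent $\pi_1,\ldots,\pi_s$ with $x\pi_j^\dagger=-\pi_j$.

Let $\mathbf R_N=\sum_{0\le b_1<\cdots<b_N}y^{b_1}*\cdots*y^{b_N}$ and $\mathbf L_N=\iota\mathbf R_N$. Put $a(X,Y)=X+Y-1$ and $c(X,Y)=X+Y-XY$. Fischer's Littlewood-type identity (\cite{F19b}, see also \cite[Section 1]{F24}) and its image under $\iota$ read
\[
\mathbf R_N=\prod_i\frac{X_i}{c(X_i,X_i)}\prod_{i<j}\frac{a(X_i,X_j)}{c(X_i,X_j)},\qquad
\mathbf L_N=\prod_i\frac{X_i}{a(X_i,X_i)}\prod_{i<j}\frac{c(X_i,X_j)}{a(X_i,X_j)}.
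\]
With $\Gamma(X)=xg(X)\prod_{i=1}^Na(X,X_i)/c(X,X_i)$ it follows that
\begin{align*}
\Psi_N:=\sum_{v=0}^N\mathbf L_{N-v}*\big((xg)\odot\mathbf R_v\big)
&=\mathbf L_N\sum_{J\subseteq\{1,\ldots,N\}}\prod_{j\in J}\Gamma(X_j)\prod_{i\notin J,\,j\in J}\frac{K(X_i,X_j)}{X_j-X_i}\\
&=\mathbf L_N\,\frac{\det_{1\le i,k\le N}\big((\cV X^{k-1})(X_i)\big)}{\prod_{i<j}(X_j-X_i)},
\end{align*}
where $(\cV f)(X)=f(X)+\Gamma(X)(1-X)^{N-1}f(1/(1-X))$. For the last equality, expand the determinant by linearity in the rows and evaluate the resulting Vandermonde determinants.

The last quotient is the determinant whose $i$-th row consists of the divided differences of the functions $\cV X^{k-1}$ at $X_1,\ldots,X_i$. These are power series, so for $N\ge r$ we may set $X_1=\cdots=X_r=1$. Note that $a(X,1)=X$ and $c(X,1)=1$. The polynomial $\Lambda(X)=P(X)\prod_{i>r}a(X,X_i)$ has degree $N-r+h$ and an invertible leading coefficient. From
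\[
(1-X)\,a\Big(\frac1{1-X},Y\Big)=c(X,Y),\qquad(1-X)\,K\Big(Z,\frac1{1-X}\Big)=K(X,Z)
\]
we obtain
\[
\cV(\pi_j\Lambda)=(\pi_j+xX^{l+r}\pi_j^\dagger)\Lambda=(1-X^\eps)\,\pi_j\Lambda .
\]
The $\pi_j\Lambda$ are part of a basis of the module of polynomials of degree less than $N$. Changing to this basis multiplies the determinant by a unit and makes $s$ columns divisible by $\eps$. Hence $\eps^s$ divides $\cC^r\Psi_N$ for all $N$.

We now work in the algebra $\prod_N\A_N$. Let $\Psi$, $\mathbf L$, $\mathbf R$ be the sums over all $N$, and let $\mathbf L'$, $\mathbf R'$ be the finite subsums of $\mathbf L$, $\mathbf R$ in which all exponents $b_i$ are less than $r$. Then $\mathbf R=\mathbf R'*(y^r\odot\mathbf R)$ and $\mathbf L=(\xi^r\odot\mathbf L)*\mathbf L'$, so \eqref{eq:pass} gives
\[
\cC^r\Psi=(X^{-r}\odot\mathbf L)*\cC^r\big(\mathbf L'*((xg)\odot\mathbf R')\big)*\big((xgX^r)\odot\mathbf R\big).
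\]
The two outer factors have $\A_0$-component $1$ and are thus invertible. So the middle factor is divisible by $\eps^s$. Its component in $\A_r$ is $x^r\,\cC^r(L_r*(g\odot R_r))$, which proves \eqref{eq:step}.

By \eqref{eq:step} and Lemma \ref{lem:U}, $\eps^s$ divides $\cU^r(g\odot R_r)$. By \eqref{eq:expand} and Lemma \ref{lem:kill}, it then divides
\[
H:=L_{2r}*(g\odot R_r)=L_{2r}*\big(\zeta^r\odot\cU^r(g\odot R_r)\big).
\]
Finally, collect the terms of $T_{2r,r}(\psi)$ in which $\psi$ has a given set of arguments, and call these arguments $Z_1,\ldots,Z_h$. Their sum is
\[
\pm\,\psi(Z_1,\ldots,Z_h)\,H\prod_i\frac{Q(X_i)}{\prod_k(Z_k-X_i)} .
\]
Hence $T_{2r,r}(\psi)$ times the Vandermonde product of all its variables is divisible by $\eps^s$, and so is $T_{2r,r}(\psi)$.
\end{proof}

\subsection{Shortening the runs}
Each coefficient of $T=T_{p,q}(\psi)$ depends linearly on finitely many coefficients of $\psi$. In the definition of $\nu_k$ we may therefore restrict $\psi$ to symmetric polynomials with complex coefficients, and we do so. Then $T$ is holomorphic in $l$ and in the $X_i$ near $1$. Single out one or two variables, and expand in the others around $1$. By \eqref{eq:single},
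\[
T(Z,\cdot)=B_0+Z^lB_1,\qquad T(Z,W,\cdot)=B_{00}+Z^lB_{10}+W^lB_{01}+Z^lW^lB_{11},
\]
where an index $1$ indicates that the corresponding variable is an argument of the factor $X^l\odot R_q$. The coefficients of the series $B$ are polynomials in $l$ and rational in $Z,W$. Their denominators are products of powers of $Z$, $W$, $Z-1$, $W-1$ and $Z-W$.

We have $Z^l=Z^{-r}\exp(\eps\log Z)$, and $\log Z$, $\log W$ are algebraically independent over $\CC(Z,W)$. Therefore the above decompositions are unique, and a congruence $\cC^kT\equiv0\pmod{\eps^\mu}$ remains true when the two logarithms are replaced by indeterminates.

\begin{lem}\label{lem:short}
\begin{enumerate}
\item If $p,q\ge r$, then $\nu_1(p,q)\ge s$.
\item If $k\le\min(p,q)$, then $\nu_k(p,q)\ge\nu_k(p,q+2)-1$.
\item If $r\ge4$, then $\nu_3(r-1,r-1)\ge s-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p,q\ge1$ and $T=T_{p+1,q}(\psi)=\xi^p*T_{p,q}(\psi)$. At $Z=0$ the functions $\alpha_Z$ and $\beta_Z$ are regular, and $L_p(Z,\cdot)$ has a pole of order at most $p-1$. Hence
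\begin{align*}
B_0&=Z^{-p}\big(X^{-1}\odot T_{p,q}(\psi)\big)+O(Z^{1-p}),\\
B_1&=\big(\alpha_Z\odot(L_{p+1}*\psi)\big)*\big(X^l\odot R_q(Z,\cdot)\big).
\end{align*}
Let $\mu\le\nu_k(p+1,q)$. Replacing $\log Z$ by $0$ and taking the coefficient of $Z^{-p}$, we get
\begin{equation}\label{eq:strip}
X^{-1}\odot\cC^kT_{p,q}(\psi)\equiv-[Z^{r-p}]\,\cC^kB_1\pmod{\eps^\mu}.
\end{equation}
By \eqref{eq:CR}, $R_q(0,\cdot)$ vanishes if one of its variables is $1$, and $\alpha_0=-\xi$. So $\cC B_1=O(Z)$, and for $k=1$ and $p\ge r$ the right-hand side of \eqref{eq:strip} is zero. Thus
\[
\nu_1(r,r)\ge\nu_1(r+1,r)\ge\cdots\ge\nu_1(2r,r)\ge s
\]
by Lemma \ref{lem:long}. The claim follows by monotonicity.

(2) Let $T=T_{p,q+2}(\psi)$ and $1\le\mu\le\nu_k(p,q+2)$. Differentiate the congruence for $\cC^kT(Z,W,\cdot)$ with respect to the indeterminate $\log W$, divide by $\eps$, and replace both logarithms by $0$. This gives
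\[
\cC^kB_{01}+Z^{-r}\cC^kB_{11}\equiv0\pmod{\eps^{\mu-1}}.
\]
Put $W=1-1/Z$. Then $B_{01}$ vanishes, since each of its terms contains the factor $K(Z,W)$. Moreover $\alpha_Z\alpha_W=-K(X,Z)/K(Z,X)$, which is a unit in $\CC(Z)[[y]]$. By Lemma \ref{lem:chi}(2), we have $B_{11}=(Z-1)Z^{-q}\big((\alpha_Z\alpha_W)\odot B\big)$ with
\[
B=L_p*\psi*\Big(\big(K(Z,X)(1-XZ)X^l\big)\odot R_q\Big).
\]
Hence $\eps^{\mu-1}$ divides $\cC^kB$. Now $B$ is a polynomial in $Z$, and its value at $Z=0$ is $T_{p,q}(\psi)$.

(3) By (1) and (2), $\nu_3(r,r-1)\ge\nu_3(r,r+1)-1\ge s-1$. In view of \eqref{eq:strip} it suffices to show that $\eps^{s-1}$ divides $[Z^1]\,\cC^3B_1$ for $T=T_{r,r-1}(\psi)$. Write $F=L_r*\psi$. By Lemma \ref{lem:rel}(2) and \eqref{eq:pass},
\[
\cC^2T=\cC^2\big(F*(X_1X_2)^{l+1}\big)*(X^{l+2}\odot R_{r-3}).
\]
The terms in which $Z$ is an argument of the last factor contribute $O(Z^2)$ to $\cC^2B_1$. Therefore
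\[
[Z^1]\,\cC^2B_1=\cC^2\big(((-\xi)\odot F)*X^{l+1}\big)*(X^{l+1}\odot R_{r-3}).
\]
By \eqref{eq:pass}, the first factor on the right is $\pm X^{-1}\odot\cC F=\pm X^{-2}\odot(L_{r-1}*\cU\psi)$. We conclude that
\[
[Z^1]\,\cC^3B_1=\pm X^{-2}\odot\cC\big(L_{r-1}*\cU\psi*(X^{l+3}\odot R_{r-3})\big).
\]
This is divisible by $\eps^{s-1}$ by part (1), applied with $l+3$ and $r-3$ in place of $l$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runs}]
Let $-r$ be a root of $D^h_{p,q}$, and put $u=\max(r-p,0)$ and $v=\max(r-q,0)$. Substituting $j=r-1-2i$ in the definition shows that its multiplicity is the number of integers $i$ with $(u+v)/2\le i<(r-h)/3$, that is,
\begin{equation}\label{eq:mult}
\mu=s-\lceil(u+v)/2\rceil .
\end{equation}
If $u$ and $v$ are not both odd, then parts (1) and (2) of Lemma \ref{lem:short} and the symmetry of $\nu_1$ give
\[
\nu_1(p,q)\ge s-\lceil u/2\rceil-\lceil v/2\rceil=\mu .
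\]
If both are odd, put $i=(u+v)/2\ge1$. Then $r\ge3i+1$ and $u,v\le2i-1$, so $r\ge4$ and $p,q\ge3$. Parts (3) and (2) give
\[
\nu_3(p,q)\ge s-1-\frac{u-1}2-\frac{v-1}2=\mu .
\]
In both cases $\nu_k(p,q)\ge\mu$ for $k=\min(p,q)$.

By Lemma \ref{lem:rows} and the assumption on $S$,
\[
w_{l-2t}(S)=\big\langle(\xi^p\odot U')*T_{p,q}(\psi)*(y^q\odot V')\big\rangle
\]
for suitable $U'$, $V'$ and $\psi\in\A_h$. Applying \eqref{eq:pass} $k$ times moves $\cC^k$ onto the middle factor. Hence $(l+r)^\mu$ divides $w_{l-2t}(S)$.
\end{proof}

\subsection{The greatest common divisor}
For the upper bound we sum over the reflections $y_i\mapsto1/y_i$. Sums of this kind go back to Zeilberger's proof of the alternating sign matrix theorem \cite{Zei}.

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
As $p\ge3q-2$, the condition $2(i+j+1)\le p+q$ holds for all $0\le i\le j<q$. So $D^0_{p,q}$ has the stated form, and its degree is $q(q+1)/2$.

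For $k_1,\ldots,k_q\ge0$, consider the set $S\supseteq\{-p,\ldots,q\}$ with largest element $q$ whose Motzkin path continues after the first $p$ steps as $(0^{k_1},-1,\ldots,0^{k_q},-1)$. Here exponents denote repeated steps. These sets are irreducible. Let $d(l)$ be the greatest common divisor of their weights. By Theorem \ref{thm:runs} it suffices to show that $\deg d\le q(q+1)/2$.

Put $\varphi=\cU^p(X^l\odot R_q)$ and $\mathcal DF=X\odot\cC F$. Repeated use of \eqref{eq:pass} gives
\[
w_l(S)=\mathcal D\,\cU^{k_q}\cdots\mathcal D\,\cU^{k_1}\varphi .
\]
We claim that if $d$ divides all these expressions, for an arbitrary $\varphi\in\A_q$, then $d$ divides $\varphi$. This is trivial for $q=0$. For $q\ge1$, induction shows that $d$ divides $\cC\,\cU^k\varphi$ for all $k$. By \eqref{eq:expand} we get $\varphi\equiv\zeta^k\odot\cU^k\varphi\pmod d$ for all $k$. The right-hand side has no terms of degree less than $k$, and the claim follows.

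All series that occur in \eqref{eq:expand} for $X^l\odot R_q$ are holomorphic for $\operatorname{Re}X_i>0$. For a symmetric function $F$ holomorphic near $y_1=\cdots=y_q=1$, let $\cB F$ be the sum of the $2^q$ functions obtained from
\[
F\,\prod_i(1-y_i)\prod_{i<j}\frac{X_iX_j-1}{1-y_iy_j}
\]
by replacing any subset of the $y_i$ by their inverses. Then $\cB(X^{-1}\zeta^j*F')=0$ for every such function $F'$ of $q-1$ variables. Indeed, the term in which $X_1$ is the argument of $X^{-1}\zeta^j$ depends on $y_1$ only through
\[
\frac{1-y_1}{1+y_1}\,\zeta(X_1)^j\prod_{k>1}\frac{(y_1+y_k+y_1y_k)(1+y_k+y_1y_k)}{(1-y_1y_k)(y_k-y_1)},
\]
and this changes sign under $y_1\mapsto1/y_1$. Since $\zeta$ is invariant under this substitution, \eqref{eq:expand} and Lemma \ref{lem:chi}(1) give
\begin{equation}\label{eq:B}
\chi_q\;\cB\Big(\prod_iX_i^{l+q-1}\Big)=\prod_i\zeta(X_i)^p\;\cB\varphi .
\end{equation}

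Next we use
\[
\frac{X_iX_j-1}{1-y_iy_j}=\frac1{X_iX_j}\cdot\frac{y_j^2/X_j-y_i^2/X_i}{\zeta(X_j)-\zeta(X_i)}
\]
and the Vandermonde determinant. With $f_k(y)=(1-y)y^{2k}(1+y)^{l-k}$ we obtain
\[
\cB\Big(\prod_iX_i^{l+q-1}\Big)=\frac{\det_{1\le i\le q,\,0\le k<q}\big(f_k(y_i)+f_k(1/y_i)\big)}{\prod_{i<j}(\zeta(X_j)-\zeta(X_i))}.
\]
For $y=e^{2\tau}$ we have
\[
f_k(y)+f_k(1/y)=2^{1-k}(1-y)(1+y)^le^{-(l+1)\tau}\,\frac{\sinh((l+1+3k)\tau)}{\cosh^k\tau}.
\]
As $d$ divides $\varphi$, equation \eqref{eq:B} shows that
\[
\det_{1\le i\le q,\,0\le k<q}\left(\frac{\sinh((l+1+3k)\tau_i)}{\cosh^k\tau_i}\right)
\]
vanishes at each root of $d$ to at least the same order as $d$. So $d$ divides its Taylor coefficients in the $\tau_i$.

The coefficient of $\prod_i\tau_i^{2i-1}$ is $\det(P_i(l,k))$, where $P_i$ is a polynomial of total degree $2i-1$ whose part of top degree is $(l+3k)^{2i-1}/(2i-1)!$. Replace column $k$ by the $k$-th forward difference of the columns $0,\ldots,k$. The $(i,k)$-entry then has degree at most $2i-1-k$ in $l$, and the coefficient of this power is $3^k/(2i-1-k)!$, read as $0$ if $k>2i-1$. The determinant of these coefficients is a non-zero multiple of the Vandermonde determinant of $1,3,\ldots,2q-1$. Thus $d$ divides a non-zero polynomial of degree $q^2-\binom q2=q(q+1)/2$.
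\end{proof}

\begin{rem}\label{rem:sharp}
Let $p\ge q\ge1$ be arbitrary and $h=0$. For $1\le r\le\max(p,q+1)$, the number \eqref{eq:mult} does not change when $p$ is increased. By Theorem \ref{thm:gcd} there is therefore an irreducible $S\supseteq\{-p,\ldots,q\}$ for which $-r$ has the same multiplicity in $w_l(S)$ as in $D^0_{p,q}$. Taking $q=k-1$ and $r=k$, we see that for all $k\ge2$ and all $p$ some $S\supseteq\{-p,\ldots,k-1\}$ has a weight which is not divisible by \eqref{eq:aigner}.
\end{rem}

\section{Roots of $w_l(M)$}\label{sec:M}

Some roots of $w_l(M)$ come from a cancellation between different sets $S$. For $k=1$ the following factor is the one found in \cite[Proposition 6.4]{Aig}.

\begin{prop}\label{prop:odd}
Let $M$ be a Motzkin path of length $n$ that ends with $(0,(-1)^k)$, where $k$ is odd. Then $l+2n-k-1$ divides $w_l(M)$.
\end{prop}

\begin{proof}
Put $i=n-k-1$. The sets $S$ with $\M(S)=M$ come in pairs, which differ only in the sign of the element $\pm(i+1)$ of largest absolute value. By \eqref{eq:rot}, a pair contributes
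\[
\langle F*y^iX^l\rangle+\langle\xi^i*F\rangle=\big\langle F*y^i\big(X^l+(-1)^{n-1+i}X^{-n-i}\big)\big\rangle
\]
for some $F\in\A_{n-1}$. Since $n-1+i$ is odd, this vanishes at $l=-n-i$.
\end{proof}

We abbreviate $y^{b_1}*\cdots*y^{b_n}$ by the word $[b_1\ldots b_n]$. The identities between words that we use are derived in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:endings}]
All factors $m+2$ come from Theorem \ref{thm:runs}, because $D^1_{2,2}(m)=m+2$. The factor $m+10$ in the last line comes from Proposition \ref{prop:odd}.

Let $N$ be the number of remaining steps and $\gamma=-N-m$. If $U$ in Lemma \ref{lem:rows} has $u$ factors, then \eqref{eq:rot} gives
\[
w_l(S)=(-1)^{u(N-1)}\big\langle X^{-m}\psi*V*(X^\gamma\odot U)\big\rangle .
\]
Fix $S\cap[-t,t]$, and hence $\psi\in\A_1$. Let $\Sigma$ be the sum of $(-1)^{u(N-1)}V*(X^\gamma\odot U)$ over all choices of signs for the elements of $S$ that belong to the remaining east steps. It suffices to find the other factors in $\Sigma$. We use Lemma \ref{lem:rel} throughout.

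For $(1,0,-1,-1)$ and $m=-5$ we have $\gamma=1$ and $\Sigma=-X*X*X+1*1*1=0$.

For $(1,0,0,-1,-1)$ and $m=-7$ we have $\gamma=2$. The four terms agree in pairs, and $\Sigma=2([012]*X^2+[0201])=0$ by \eqref{eq:A1}.

For $(1,0,1,-1,-1,-1)$ and $m=-8$ we have $\gamma=2$, and $\Sigma=[0122]*X^2-[02201]=0$ by \eqref{eq:A2}.

For $(1,1,-1,-1,-1)$ we have $\Sigma=X*X*X^{\gamma-1}*X^{\gamma-1}$. This vanishes for $\gamma=2$, and also for $\gamma=3$ because $X^2*X^2=X*Xy$. These are the values $m=-7$ and $m=-8$.

For $(1,1,-1,0,-1,-1)$ and $(1,1,0,-1,-1,-1)$ we have
\[
\Sigma=X*X*f*X^{\gamma-1}*X^{\gamma-1},
\]
with $f=y^3(1+X^{\gamma-3})$ and $f=y^2(1-X^{\gamma-2})$ respectively. For every $f\in\A_1$ such a product vanishes at $\gamma=2$, that is, at $m=-8$. In the second case $f$ is itself divisible by $\gamma-2$, so $(m+8)^2$ divides $\Sigma$.
\end{proof}

\begin{rem}\label{rem:counter}
The ending $(1,1,-1,0,-1,-1)$ does not force the factor $m+7$. Take $M=(1,1,1,-1,0,-1,-1)$, so that $t=1$, and $l=-9$. The sets belonging to $M$ are $S=\{-3,\ldots,3,5\}$ and its mirror image, which have the same weight. In Lemma \ref{lem:rows} we have $\psi=X(X^{l+1}-1)/y$. Using \eqref{eq:rot} three times, we get
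\[
w_{-9}(S)=\Big\langle[01300]*\frac{X^2-X^{-6}}y\Big\rangle,\qquad \frac{X^2-X^{-6}}y=8-20y+56y^2-126y^3+252y^4-\cdots .
\]
The table in Appendix \ref{app} gives $w_{-9}(S)=-140+1176-1764+756=28$. Hence $w_{-9}(M)=56$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
By \cite[Proposition 6.4]{Aig}, if a Motzkin path of length $j$ ends with a south-east step, then inserting an east step before that step multiplies the weight by $l+2j$. Hence $(1,0^{n-2},-1)$ has the roots $-4,-6,\ldots,-2n+2$. Combined with Theorem \ref{thm:endings}, the same fact shows that $(1,0^{t-1},1,0,-1,0^{n-t-4},-1)$ has the root $-2t-5$ for $1\le t\le n-4$. The roots $-1,\ldots,-5$ occur for $(1^4,0^{n-8},(-1)^4)$ by Theorem \ref{thm:runs}. This proves the first claim.

Let $n\ge10$. By Theorem \ref{thm:runs}, a set with path $(1^3,0^{n-6},(-1)^3)$ has the roots $-1,-2,-3$, and a set with path $(1,0^{t-1},1^k,0^{n-t-2k-1},(-1)^{k+1})$ has the roots $-2t-2,\ldots,-2t-k$. Taking $k=3$ with $1\le t\le n-7$, and $k=2$ with $t=n-6$, we obtain all roots $-r$ with $r\le2n-10$, in particular those with $r\le n$.

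For the others take $S=\{-n+1,\ldots,1\}$. By Lemma \ref{lem:U}, $w_l(S)=\langle\cU^{n-1}X^l\rangle$ is the coefficient of $\zeta^{n-1}$ in $X^{l+1}$. As $X=1+\zeta X^2$, Lagrange inversion gives
\[
w_l(S)=\frac{(l+1)(l+n+1)(l+n+2)\cdots(l+2n-2)}{(n-1)!}.\qedhere
\]
\end{proof}

\appendix
\section{Tables for short words}\label{app}

The product $K(X_1,X_2)K(X_2,X_1)(y_1^ay_2^b+y_1^by_2^a)$ is symmetric, so its antisymmetrisation vanishes. This means
\[
[a,b]+[b,a]+[a+1,b]+[b+1,a]+[a+1,b+1]+[b+1,a+1]=0 .
\]
By Lemma \ref{lem:rel}(3) we also have $[aaa]=0$ and $[aab]+[aba]+[baa]=0$. These relations give the following identities, which remain valid when the same number is added to all letters:
\begin{align*}
[10]&=-[00]-[11],\\
[20]&=[00]+[11]+[22]-[01]-[12],\\
[30]&=[01]+[12]+[23]-[02]-[13]-[00]-2[11]-2[22]-[33],\\
[010]&=-[011],\qquad[101]=-[001],\qquad[100]=-[110]=[011]-[001],\\
[120]&=[011]-[112]+[122],\qquad[201]=[001]-[011]+[112],\\
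[220]&=[012]+[122]-[002]-[022]-[112].
\end{align*}
Substituting them, and using $X^2=1+2y+y^2$, we find
\begin{align}
[012]*X^2&=[0011]-[0112]=-[0201],\label{eq:A1}\\
[0122]*X^2&=-[00112]=[02201],\label{eq:A2}\\
[01300]&=[00112]-[00113]+[01123]-2[01122]-[01133].\label{eq:A3}
\end{align}
The table lists the numbers $\langle F*y^j\rangle$, which vanish for $j\ge6$. The first five rows are obtained by rewriting $F*y^j$ in weakly increasing words and removing the variables one at a time with \eqref{eq:single} at $Z=1$. The last row follows from \eqref{eq:A3}.
\[
\begin{array}{c|rrrrrr}
F & j=0&1&2&3&4&5\\\hline
{[00112]}&7&-7&7&35&28&7\\
{[00113]}&7&-14&-21&14&23&7\\
{[01123]}&0&0&-7&7&14&5\\
{[01122]}&7&0&0&7&7&2\\
{[01133]}&-14&0&0&0&2&1\\\hline
{[01300]}&0&7&21&14&3&0
\end{array}
\]

\end{document}
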